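\documentclass[aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\lab}[1]{\smallskip\noindent{\bf #1}}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\eop}{\hfill$\square$\smallskip}

\begin{document}

\title{On the Limits of Finite-Size Scaling with an Exact Spin-Glass
Correlation Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Misleading spin-glass exponents are commonly corrected by plotting data
against $L/\xi$, with $\xi$ the true correlation length. We determine how far
this works for the Ising chain. In zero field the error is $O(L^{-2})$ for
every bond distribution. In a field we solve the ground state for all $L$,
find the scaling function and its leading correction, and prove that no choice
of $\xi$ removes this correction. Within a broad class of bond distributions,
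a collapse in $L/\xi$ exists if and only if the distribution is regularly
varying at zero. Using the distribution of domain-wall energies in place of a
single length reduces the error to $O(1/L)$.
\end{abstract}

\maketitle

This paper asks how much of the error in a finite-size scaling (FSS) analysis
of a spin glass can be removed by using the true correlation length. We answer
the question for the chain
$H=-\sum_{i=1}^{L-1}J_iS_iS_{i+1}-h\sum_{i=1}^{L}S_i$, with free ends and
independent bonds drawn from a symmetric continuous distribution.

When a spin glass orders only at $T=0$, domain-wall energies scale as
$L^\theta$ with $\theta<0$. Scaling theory then gives a correlation length
$\xi\sim T^{-\nu}$ with $\nu=-1/\theta$, and a ground-state magnetization
$m\sim h^{1/\delta}$ with $\delta=1-2\theta/d$. In dimension $d=2$, early FSS
estimates of $\nu$ and $\delta$ disagreed with these relations. Carter, Bray
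and Moore (CBM) \cite{CBM} reproduced the disagreement in $d=1$. Their
magnetization data, for example, collapsed best with $\delta\approx1.37$,
although the true value was $1.28$. Good collapses returned when they used the
actual correlation length, and they concluded that the corrections lie mainly
in $\xi$ and not in FSS itself. In a field their evidence was numerical, as
they regarded the finite chain as having no closed-form solution.

The use of a measured correlation length is standard \cite{Caracciolo}, and
its accuracy is known exactly for pure $O(N)$ chains \cite{Cucchieri}. For the
$d=2$ spin glass it has since been combined with nonlinear scaling fields
\cite{PPV,Fernandez}, giving $1/\nu=0.283(6)$ \cite{Fernandez}, while allowance
for an analytic background has given $\delta=1.30(2)$ \cite{Liers}. Both
numerical results agree with $\theta\approx-0.28$.

For the infinite spin-glass chain, Chen and Ma \cite{ChenMa} obtained $\delta$,
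and Gardner and Derrida \cite{GD} obtained the amplitude from a recursion for
the effective field, which is also our starting point. Strips are considered in
\cite{SC}. Lucibello, Morone and Rizzo \cite{LMR} expressed the free energy of
finite disordered chains through the spectrum of a general cavity operator. To
our knowledge, neither the FSS function in a field nor its corrections have
been derived. The domain-wall energy of a chain is its weakest bond, so its
limit law \cite{Gnedenko} and shape corrections \cite{Gyorgyi} are known from
extreme-value theory. The issue is whether a correlation length can absorb
their effect on the magnetization.

We show that it cannot. Like CBM we treat (i) $T>0$, $h=0$ and (ii) $T=0$,
$h>0$. In case (i) their conclusion holds for every bond distribution. In case
(ii) we solve the finite chain (Theorem 1) and obtain FSS with its leading
correction (Theorem 2). We then prove that the best possible correlation length
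leaves an error of the same order as the naive power law (Theorem 3), and we
characterize when a collapse exists at all (Theorem 4).

We describe the bonds by the even functions $Q$ and $V$,
\begin{equation}
Q(y)={\rm Prob}(|J|>|y|)=e^{-V(y)} .
\end{equation}
If $V(y)\sim cy^p$ as $y\downarrow0$, then $\theta=-1/p$ and $\delta=1+2/p$.
CBM used the density $P_\alpha(J)\propto|J|^\alpha e^{-J^2/2}$, for which
$p=\alpha+1$, with $p=3.546$ in case (i) and $p=7.042$ in case (ii). Below, $C$
and $N$ denote constants that may change from line to line.

\bigskip
\noindent\underline{\bf (i) $T>0$, $h=0$}\\
Let $a=\overline{\tanh^2(J/T)}$, $\xi=-1/\ln a$ and $x=L/\xi$, where the
overbar is the disorder average. The spin-glass susceptibility is \cite{CBM}
\begin{equation}
\chi_{SG}=1+\frac2L\sum_{k=1}^{L-1}(L-k)a^k .
\label{chi}
\end{equation}
Thus $\chi_{SG}/L$ is the trapezoidal rule, with step $1/L$, for the integral
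over $[0,1]$ of the convex function $\varphi(t)=2(1-t)e^{-xt}$. Its error lies
between $0$ and $[\varphi'(1)-\varphi'(0)]/8L^2$, so
\begin{equation}
0\le\frac{\chi_{SG}}{L}-\frac{2(x-1+e^{-x})}{x^2}\le\frac{x}{2L^2}
\label{zero}
\end{equation}
for all $L$, all $T$ and every bond distribution. Any larger error in a naive
plot therefore comes from $\xi(T)$. For $P_\alpha$ we have
$1-a\propto T^p\int_0^\infty u^{p-1}e^{-T^2u^2/2}\cosh^{-2}u\,du$. If $p>2$,
the apparent exponent is
\[
-\frac{d\ln\xi}{d\ln T}=p-\frac{I_{p+2}}{I_p}\,T^2+o(T^2),\qquad
I_q=\int_0^\infty\frac{u^{q-1}\,du}{\cosh^2u}.
\]
It is too small by an amount of order $L^{2\theta}$ at fixed $x$, which is the
direction of the bias that CBM observed.

\bigskip
\noindent\underline{\bf (ii) $T=0$, $h>0$}\\
Let $G_L(h)$ be the mean amount by which the field lowers the ground-state
energy. It is convex in $h$, and the mean magnetization per spin is
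$m_L(h)=G_L'(h)/L$. Following CBM we study $R_L(h)=m_L(h)/m_L(0)$. Here
$m_L(0)=m_L(0+)=\mathbb E|X_L|/L$, with $X_n$ a simple random walk.

Let $Q$ act by multiplication, and define
\[
\Pi v(y)=\tfrac12[v(y+h)+v(y-h)],\qquad w_n=(1-\Pi^n)\sgn,\qquad
\langle u,v\rangle=\int_{-\infty}^\infty uv\,dy .
\]
In particular $w_1(y)=\sgn y$ for $|y|<h$, and $w_1(y)=0$ for $|y|>h$.

\lab{Theorem 1.} \emph{For every bond distribution, every $L$ and every $h>0$,}
\begin{equation}
G_L(h)=Lh-\frac12\sum_{k=1}^{L-1}(L-k)\,
\langle w_1,(Q\Pi)^{k-1}Q\,w_1\rangle .
\label{exact}
\end{equation}

\pf Write $S_i=\eta_i\sigma_i$, where $\eta_1$ is a random sign and
$\eta_i\eta_{i+1}=\sgn J_i$. The $\eta_i$ are independent fair signs,
independent of the $|J_i|$. The energy gain is the maximum over $\sigma$ of
$\sum|J_i|(\sigma_i\sigma_{i+1}-1)+h\sum\eta_i\sigma_i$. For the first $n$
spins, with $\sigma_n$ fixed, write this maximum as $B_n+y_n\sigma_n$. Adding a
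spin gives
\[
u_n=\sgn(y_n)\min(|y_n|,|J_n|),\qquad y_{n+1}=u_n+h\eta_{n+1},\qquad
B_{n+1}=B_n+|y_n|-|u_n| ,
\]
starting from $u_0=B_1=0$. The gain $B_n+|y_n|$ therefore increases by
$|u_n+h\eta_{n+1}|-|u_n|$, whose mean given $u_n$ is $\max(h-|u_n|,0)$.

Set $\phi_n(y)=\sgn(y)\,{\rm Prob}(|u_n|>|y|)$. The mean increase is then
$h-\frac12\langle w_1,\phi_n\rangle$. Since $u_n$ is symmetric,
$\overline{\sgn(y-u_n)}=\sgn y-\phi_n(y)$ for almost every $y$. The analogue of
$\phi_n$ for $y_{n+1}$ is thus $\sgn-\Pi(\sgn-\phi_n)=w_1+\Pi\phi_n$, and
taking the minimum with $|J_{n+1}|$ multiplies it by $Q$. Hence
$\phi_{n+1}=Q(w_1+\Pi\phi_n)$ with $\phi_0=0$. Iterating, and summing over
$0\le n<L$, gives (\ref{exact}). \eop

Equations (\ref{chi}) and (\ref{exact}) have the same form, but the number $a$
has become the operator $Q^{1/2}\Pi Q^{1/2}$. A field produces a whole spectrum
of correlation lengths, and there is no reason for one of them to fix the rest.

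\lab{The scaling function.}
Put $f=1-Q$ and $\Lambda_k=\Pi(Q\Pi)^{k-1}$. For numbers $Q_n=1-f_n$,
\[
1-\prod_nQ_n=\sum_if_i-\sum_{i<j}f_i\Big(\prod_{i<n<j}Q_n\Big)f_j .
\]
Apply this to the $k$ factors $Q$ in (\ref{exact}), and use
$\sum_{n<i}\Pi^nw_1=w_i$. The term with $Q\equiv1$ is the gain
$h\,\mathbb E|X_L|$ of a rigid chain. Now measure $y$ in units of $z=h\sqrt L$.
With $\tau=1/L$, the step of $\Pi$ becomes $\sqrt\tau$ and $Q$ becomes
$e^{-\tau U}$, where
\begin{equation}
U(y)=L\,V(h\sqrt L\,y).
\label{U}
\end{equation}
The result is $G_L(h)=z\,g_L[U]$, with
\begin{equation}
g_L[U]=\frac{\mathbb E|X_L|}{\sqrt L}
+\frac12\sum_{0<i<L}\langle w_i,fw_{L-i}\rangle
-\frac12\sum_{0<i<j<L}\langle fw_i,\Lambda_{j-i}\,fw_{L-j}\rangle .
\label{gL}
\end{equation}
In these units Hoeffding's inequality gives $|w_i(y)|\le2e^{-y^2/2}$. The
continuum counterpart of (\ref{gL}) is
\begin{equation}
g[U]=\sqrt{\frac2\pi}+\frac12\int_0^1\!\langle w(t),Uw(1-t)\rangle\,dt
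-\frac12\iint_{0<t<t'<1}\!\langle Uw(t),e^{-(t'-t)\cH}Uw(1-t')\rangle\,dt\,dt',
\label{g}
\end{equation}
where $\cH=-\frac12\partial_y^2+U$ and
$w(t)=\sgn(y)\,{\rm erfc}(|y|/\sqrt{2t})$. Differentiating with respect to $h$,
\begin{equation}
L^{1/2}m_L(h)=\partial_\zeta\big\{(1+\zeta)\,g_L[U+\zeta yU']\big\}_{\zeta=0}.
\label{mL}
\end{equation}
We write $\cM[U]$ for the same expression with $g$ in place of $g_L$.

The Feynman--Kac formula represents $e^{-t\cH}$ as a Brownian average with
weight $\exp(-\int U)$, of modulus at most one when ${\rm Re}\,U\ge0$.
Differentiation in $U$ only inserts polynomially bounded factors. Hence $g$ and
$\cM$ have bounded derivatives of each order along segments of such potentials,
provided $U$ and $yU'$ obey a fixed polynomial bound.

For real $U\ge0$ let $\Phi(t,\lambda)=\lambda\sqrt t\,g[tU(\lambda\sqrt t\,\cdot)]$.
Then
\begin{equation}
s^2\!\int_0^\infty\!e^{-st}\Phi(t,\lambda)\,dt=\cE_U(s,\lambda)
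:=\min_{\psi(0)=1}\int_0^\infty\!\Big[\frac{\lambda^2}2\psi'^2+(U+s)\psi^2\Big]dy .
\label{laplace}
\end{equation}
To see this, take $\lambda=1$; other values follow by rescaling $y$. By
Brownian scaling, $\Phi(t,1)$ is (\ref{g}) with total time $t$ instead of $1$,
its first term being $\sqrt{2t/\pi}$. The transform of $w(t)$ is
$\sgn(y)\psi_0(|y|)/s$, where $\psi_0=e^{-\sqrt{2s}\,y}$. The left side of
(\ref{laplace}) is therefore
\[
\sqrt{s/2}+\int_0^\infty U\psi_0^2\,dy
-\int_0^\infty U\psi_0\,(\cH+s)^{-1}U\psi_0\,dy ,
\]
with a Dirichlet condition at $0$ because the functions involved are odd.
Completing the square in $\psi-\psi_0$ gives the same value for the minimum.
The minimizer is the decaying solution of $(\cH+s)\psi=0$, and
$\cE_U(s,1)=-\psi'(0)/2$. Up to normalization, this is the Weyl function of
$\cH$.

The FSS function and its correction will be
\begin{equation}
M(x)=\cM[A|y|^p],\qquad
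M_1(x)=-x^{1+(p+\rho)/2}\,\partial_\zeta\cM\big[A|y|^p+\zeta|y|^{p+\rho}\big]_{\zeta=0+},
\qquad A=x^{1+p/2},
\label{M}
\end{equation}
with $\rho>0$ specified below. Both are analytic for $x>0$, since (\ref{g}) is
analytic for ${\rm Re}\,A>0$. Explicitly,
\begin{equation}
M(x)=\frac{2\,[\Phi(x,1)+p\,x\,\partial_x\Phi(x,1)]}{(p+2)\sqrt x},
\label{Mexp}
\end{equation}
where $\Phi$ is given by (\ref{laplace}) with $U=|y|^p$. For Gaussian bonds
($p=1$), for instance,
$\cE_U(s,1)=-2^{-2/3}{\rm Ai}'(2^{1/3}s)/{\rm Ai}(2^{1/3}s)$.

We also need the behavior at small $x$. For $U=|y|^q$ the linear term of
(\ref{g}), as a function of total time, has Laplace transform
$\Gamma(q+1)(8s)^{-(q+1)/2}s^{-2}$. Its contribution to $\cM$ is $q+1$ times the
inverse transform at $t=1$, namely $\sqrt{2/\pi}\,r_q$ with
$r_q=2^{-q/2}\Gamma(1+q/2)/(q+3)$. So as $x\to0$,
\begin{equation}
\sqrt{\tfrac\pi2}\,M=1+r_pA+O(A^2),\qquad
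\sqrt{\tfrac\pi2}\,xM'\sim(1+\tfrac p2)\,r_pA,\qquad
\sqrt{\tfrac\pi2}\,M_1\sim-r_{p+\rho}\,A\,x^{\rho/2}.
\label{small}
\end{equation}

\lab{Corrections to scaling.}
Assume that $V$ is $C^3$ for $y>0$, that $yV'\le CV$, and that
\begin{equation}
\big|(y\partial_y)^j\big[V(y)-cy^p(1-by^\rho)\big]\big|\le Cy^{p+\rho'}(1+y)^N,
\qquad j=0,1,2,3,
\label{hyp}
\end{equation}
where $c>0$, $p\ge2$ and $0<\rho<\min(p,\rho')$. For $P_\alpha$ with $\alpha>1$
this holds with
\begin{equation}
c^{-1}=2^{p/2}\Gamma(1+p/2),\qquad b=\frac p{2(p+2)},\qquad\rho=2,\qquad
\rho'=\min(4,p).
\label{par}
\end{equation}
At small $y$ one expands $e^{-J^2/2}$. At large $y$ one uses $V'\sim y$ and
$V''=V'(V'-y+\alpha/y)$. Define
\[
\xi_0(h)=(ch^p)^{-2/(p+2)},\qquad x=L/\xi_0,\qquad\omega=\rho/p,\qquad
\epsilon(h)=b\,(c\xi_0)^{-\omega}.
\]

\lab{Theorem 2.} \emph{Under these assumptions, as $L\to\infty$, uniformly for
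bounded $x$,}
\begin{align}
L^{1/2}m_L(h)&=\cM[U]+O(L^{-1})\label{functional}\\
&=M(x)+\epsilon(h)M_1(x)+O(L^{-1}+L^{-2\omega}+L^{-\rho'/p}).\label{expansion}
\end{align}

The main step is to bound the lattice error, for which we adapt the usual
telescoping argument for weak convergence of difference schemes.

\lab{Lemma.} \emph{Let $U$ be even, complex and $C^2$ away from $0$, with
${\rm Re}\,U\ge0$ and $|y^jU^{(j)}|\le Cy^2(1+|y|)^N$ for $j=0,1,2$. Then
$|g_L[U]-g[U]|\le C'\tau$, where $C'$ depends only on $C$ and $N$.}

\smallskip
\pf The pairing $\langle\cdot,\cdot\rangle$ is bilinear, and $\Pi$, $Q$,
$\Lambda_k$ and $e^{-t\cH}$ are symmetric contractions of $L^2$. Call a family
of functions \emph{tame} if they are $C^1$ with locally Lipschitz derivative and
$|v|+|v'|+|v''|\le C_n(1+|y|)^{-n}$ almost everywhere for each $n$, with common
constants.

For $0<t\le1$ and $y\ne0$ we have $|y^j\partial_y^jw(t)|\le Ce^{-y^2/4}$,
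$j\le2$. Since $U$ vanishes quadratically at $0$, the functions $v_t=Uw(t)$ are
tame, and $\partial_tv_t=\frac12Uw''(t)$ is bounded in $L^1$ and $L^2$. The
operators $\Lambda_k$ and $(Q\Pi)^k$ for $k\le L$, and $e^{-t\cH}$ for $t\le1$,
preserve tameness. Indeed, each averages a translate of $v$ over paths, with a
weight of modulus at most one. Two $y$-derivatives of that weight are bounded by
a polynomial in $|y|$ and in the maximum of the path, whose moments are
uniformly bounded.

By Stirling's formula the first terms of (\ref{gL}) and (\ref{g}) differ by
$O(\tau)$. We convert the sums in four steps, each costing $O(\tau)$.

(a) Replace $f$ by $\tau U$. This is allowed because $|f|\le\tau|U|$,
$|f-\tau U|\le\tau^2|U|^2/2$ and $|w_i|\le2e^{-y^2/2}$.

(b) Replace $w_i$ by $w(t_i)$, where $t_i=i\tau$. Let $e_i=w_i-w(t_i)$. The
nonuniform Berry--Esseen bound \cite{Petrov} states that the distribution
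function of $X_i/\sqrt i$ at $u$ differs from the normal one by at most
$C_ni^{-1/2}(1+|u|)^{-n}$, for each $n$. Thus
$|e_i|\le C_ni^{-1/2}(1+|y|/\sqrt{t_i})^{-n}$. As
$|U|\le Ct_i(1+|y|/\sqrt{t_i})^{N+2}$, it follows that
$\|Ue_i\|_1+\|Ue_i\|_2\le C\sqrt\tau$. Also $\|e_i\|_\infty\le C\sqrt\tau$ for
$i\ge L/2$. These bounds control all terms containing two factors $e$.

For terms with one factor $e$, note that $e_i$ is the derivative of
\[
D_i(y)=\mathbb E|y+W_{t_i}|-\mathbb E|y+\sqrt\tau X_i|
=\frac{\sqrt\tau}\pi\int_{-\infty}^\infty
\frac{\cos^ik-e^{-ik^2/2}}{k^2}\,\cos\frac{ky}{\sqrt\tau}\,dk ,
\]
where $W_t$ is Brownian motion and $i$ is still the site index. For
$|k|\le\pi/2$ the numerator is at most $Cik^4e^{-(i-1)k^2/2}$ in modulus.
Elsewhere we use that $|\cos k|^i$ has integral $O(i^{-1/2})$ over each period.
Therefore $\|D_i\|_\infty\le C\tau t_i^{-1/2}$, and
$|\langle e_i,v\rangle|\le C\tau t_i^{-1/2}\|v'\|_1$. We apply this with
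$v=v_t$ and $v=U\Lambda_kv_t$, and use $\tau\sum_it_i^{-1/2}\le2$.

(c) Replace $\Lambda_k$ by $e^{-k\tau\cH}$. Since $\Lambda_kQ=(\Pi Q)^k$, we may
first replace $\Lambda_k$ by $(\Pi Q)^k$. For tame $u$ and $v$,
\[
\langle u,[(\Pi Q)^k-e^{-k\tau\cH}]v\rangle=\sum_{j=0}^{k-1}
\big\langle(Q\Pi)^ju,\,(\Pi Q-e^{-\tau\cH})\,e^{-(k-1-j)\tau\cH}v\big\rangle ,
\]
and
\[
\Pi Q-e^{-\tau\cH}=(\Pi-1-\tfrac\tau2\partial_y^2)+(Q-1+\tau U)+(\Pi-1)(Q-1)
-(e^{-\tau\cH}-1+\tau\cH).
\]
Between tame functions $u,v$, these four operators are bounded by $\tau^2$
times $\|u''\|_2\|v''\|_2$, $\|Uu\|_2\|Uv\|_2$, $\|u''\|_2\|Uv\|_2$ and
$\|\cH u\|_2\|\cH v\|_2$ respectively. The last bound follows from the Taylor
remainder $\int_0^\tau(\tau-t)\langle\cH u,e^{-t\cH}\cH v\rangle dt$. There are
at most $L$ terms in the sum over $j$, so it is $O(\tau)$.

(d) What remains are Riemann sums for (\ref{g}). The integrands are Lipschitz in
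$t$ and $t'$, by the bounds on $\partial_tv_t$ and $\cH v_t$. \eop

\noindent\emph{Proof of Theorem 2.}
We have $cLz^p=x^{1+p/2}$, so $z=O(L^{-1/p})$. By (\ref{hyp}) and $yV'\le CV$,
the potentials $U+\zeta yU'$ satisfy the Lemma uniformly for complex $\zeta$ in
a fixed disc. Both $g_L$ and $g$ are analytic there, so Cauchy's estimate and
(\ref{mL}) give (\ref{functional}). Next, $bz^\rho=\epsilon x^{\rho/2}$, and
(\ref{hyp}) gives
\[
U=x^{1+p/2}|y|^p-\epsilon\,x^{1+(p+\rho)/2}|y|^{p+\rho}
+O\big(z^{\rho'}(1+|y|)^N\big),
\]
with the corresponding expansion for $yU'$. Taylor's theorem on the segment from
$x^{1+p/2}|y|^p$ to $U$, on which the potential is nonnegative, gives
(\ref{expansion}). \eop

\lab{No correlation length removes the correction.}
Suppose $R_L(h)$ is plotted against $L/\xi(h)$, where $\xi$ is any continuous
function that diverges as $h\to0$. We also allow the ordinate to be multiplied
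by any function of $h$, as a nonlinear scaling field would require. For each $h$
there is an $h'<h$ with $\xi(h')=2\xi(h)$, and the points $(L,h)$ and $(2L,h')$
then share an abscissa for every $L$. Fix any window $I=[x_1,x_2]$ with
$0<x_1<x_2$. Whatever $\xi$ and the amplitude may be, the mismatch in $R$ at
these points is at least
\begin{equation}
\Delta(h)=\inf_{0<h'\le h,\ Z\in\mathbb R}\ \max_{L/\xi_0(h)\in I}
\big|Z\,R_{2L}(h')-R_L(h)\big| .
\end{equation}

\lab{Theorem 3.} \emph{Under the assumptions of Theorem 2, with $b\ne0$,}
\begin{equation}
\lim_{h\to0}\frac{\Delta(h)}{|\epsilon(h)|}
=(1-2^{-\omega})\sqrt{\frac\pi2}\;\min_{u,v\in\mathbb R}\ \max_{x\in I}
\big|M_1-uM-v\,xM'\big|\;>\;0 .
\label{nogo}
\end{equation}

\pf By (\ref{small}), the functions $M$, $xM'$ and $M_1$ start with three
different powers of $x$. They are thus linearly independent, and by analyticity
they remain so on $I$. This proves that the right side is positive.

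Put $\kappa=2\xi_0(h)/\xi_0(h')\in(0,2]$ and $\epsilon=\epsilon(h)$. By Theorem
2, $\sqrt{2/\pi}\,R_L(h)$ and $\sqrt{2/\pi}\,R_{2L}(h')$ are respectively
\[
M(x)+\epsilon M_1(x)+o(\epsilon)\qquad\text{and}\qquad
M(\kappa x)+(\kappa/2)^\omega\epsilon M_1(\kappa x)+o(\epsilon),
\]
uniformly in $\kappa$ and $x\in I$. The choice $Z=\kappa=1$ shows that
$\Delta=O(\epsilon)$.

Take $(Z,\kappa)$ within $o(\epsilon)$ of the infimum. Since $R\ge1$, $Z$ is
bounded. The allowed values of $x$ become dense in $I$, so any limit point of
$(Z,\kappa)$ satisfies $ZM(\kappa x)=M(x)$ on $I$. By analyticity this holds for
all $x>0$, and (\ref{small}) forces $Z=\kappa=1$. We may therefore linearize.
Apart from the factor $\sqrt{\pi/2}$, the mismatch is
\begin{equation}
(Z-1)M+(\kappa-1)xM'-(1-2^{-\omega})\,\epsilon M_1
+o\big(|Z-1|+|\kappa-1|+|\epsilon|\big).
\label{lin}
\end{equation}
Linear independence shows that $Z-1$ and $\kappa-1$ are $O(\epsilon)$.
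Minimizing over them gives (\ref{nogo}). \eop

The optimal error is thus of order $L^{-\omega}$, the same as for the naive
variable $L/\xi_0$. For $P_\alpha$ with $\alpha>1$ we have $\omega=2|\theta|$,
and in the example of CBM $\omega=0.284$. To reduce the error tenfold one must
increase $L$ by a factor of about $3300$. The improvement that CBM obtained with
the mean domain length can be a gain in amplitude, but it cannot be a gain in
order, in contrast with (\ref{zero}). The choice $V=cy^p(1+y^\rho)$ shows that
$\omega$ can take any value in $(0,1)$ at fixed $\theta$.

The expansion also gives the wrong exponent that a naive analysis finds. Choose
$h'$ so that $R_{2L}(h')=R_L(h)$. A plot against $L^{1/2}h^{1/\delta_{\rm eff}}$
superposes these points when
$\delta_{\rm eff}=2\log_2(h/h')=\delta(1-\log_2\kappa)$. Setting (\ref{lin}) to
zero with $Z=1$ gives, wherever $M'(x)>0$,
\begin{equation}
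\delta_{\rm eff}-\delta=-\delta\,\frac{1-2^{-\omega}}{\ln2}\,
\frac{M_1(x)}{xM'(x)}\,\epsilon+o(\epsilon).
\end{equation}
For $P_\alpha$ and small $x$, (\ref{small}) and (\ref{par}) reduce the leading
term to
\[
\frac{(1-2^{-2/p})(p+3)}{4(p+5)\ln2}\,h^2L ,
\]
which is $0.054\,h^2L$ for $p=7.042$. The bias is positive, as CBM found.

\lab{When a collapse exists.}
We now drop (\ref{hyp}). Assume only that $V$ is positive, finite and $C^1$ on
some interval $(0,y_0]$, where
\begin{equation}
0<p_-\le yV'/V\le p_+<\infty .
\label{hyp2}
\end{equation}
Say that \emph{FSS holds} if there are a function $\xi(h)\to\infty$ and a
continuous nonconstant $F$ on $[0,\infty)$ such that
$R_L(h)-F(L/\xi(h))\to0$ as $h\to0$, uniformly for bounded $L/\xi(h)$. Taking
$L=1$ shows that $F(0)=1$.

\lab{Theorem 4.} \emph{Under (\ref{hyp2}), FSS holds if and only if $V$ is
regularly varying at zero, that is, $V(\lambda y)/V(y)\to\lambda^p$ as
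$y\downarrow0$ for some $p>0$ and all $\lambda>0$. In that case
$F=\sqrt{\pi/2}\,M$, up to a rescaling of its argument.}

\smallskip
\pf \emph{Limits along sequences.} Define $\ell(h)$ by $\ell V(\bar z)=1$ with
$\bar z=h\sqrt\ell$, and let $U_h(y)=V(\bar zy)/V(\bar z)$. As $h\downarrow0$,
$\bar z$ decreases continuously to $0$ and $\ell\to\infty$. By (\ref{hyp2}),
every sequence $h_n\to0$ has a subsequence on which $U_h$ converges locally
uniformly to some $U$. This limit is locally Lipschitz for $y>0$, lies between
$y^{p_-}$ and $y^{p_+}$, and obeys $0\le yU'\le p_+U$. We also have
$\ell[1-Q(\bar zy)]\le C(1+|y|)^{p_+}$. For $\bar z|y|\le y_0$ this follows from
(\ref{hyp2}), and otherwise from $\ell\le(y_0/\bar z)^{p_+}/V(y_0)$.

Let $L\to\infty$ with $L/\ell(h_n)\to t\ge0$. In the field $\lambda h_n$, the
potential (\ref{U}) tends to $tU(\lambda\sqrt t\,y)$. Donsker's theorem and
dominated convergence in (\ref{gL}) then give
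$g_L\to g[tU(\lambda\sqrt t\,\cdot)]$. This limit is differentiable in
$\lambda$, by dominated convergence in (\ref{g}). As $G_L$ is convex, its
derivative converges too:
\begin{equation}
R_L(\lambda h_n)\to\frac{\partial_\lambda\Phi(t,\lambda)}{\sqrt{2t/\pi}}
\quad(t>0),\qquad R_L(\lambda h_n)\to1\quad(t=0).
\label{lim}
\end{equation}
For bounded $L$ the limit is also $1$. If $V$ is regularly varying then
$U=|y|^p$, and (\ref{lim}) proves FSS with $\xi=\ell$ and $F=\sqrt{\pi/2}\,M$.

\emph{The converse.} Assume FSS and fix a limit $U$. The Dirichlet operators
$-\frac{\lambda^2}2\partial_y^2+U$ on the half-line form an analytic family with
compact resolvent \cite{Kato}. Hence $\cE_U(s,\lambda)$ is meromorphic in $s$.
Its rightmost pole has the form $-\mathcal W(\lambda)/[s+E(\lambda)]$, where $E$
is the lowest eigenvalue, $\mathcal W=[\lambda^2\psi_E'(0)/2]^2>0$, and $\psi_E$
is the normalized eigenfunction. Both are analytic in $\lambda>0$, and
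$E'=\lambda\int\psi_E'^2>0$. Since $U(0+)=0$, we have $E(0+)=0$. Near the pole,
\begin{equation}
\partial_\lambda\cE_U=\frac{\mathcal WE'}{(s+E)^2}-\frac{\mathcal W'}{s+E}+O(1).
\label{pole}
\end{equation}

For each $\lambda$, pass to a subsequence on which
$\xi(\lambda h_n)/\ell(h_n)\to\bar\xi(\lambda)\in[0,\infty]$. If $\bar\xi=0$, the
case $t=0$ of (\ref{lim}) gives $F\equiv1$, which is excluded. Otherwise
\begin{equation}
\partial_\lambda\Phi(t,\lambda)=\sqrt{2t/\pi}\;F(t/\bar\xi).
\label{coll}
\end{equation}
Convexity in $\lambda$ allows us to differentiate under the integral in
(\ref{laplace}). If $\bar\xi=\infty$ we get $\partial_\lambda\cE_U=\sqrt{s/2}$,
which is not meromorphic. So $0<\bar\xi<\infty$, and
\begin{equation}
\partial_\lambda\cE_U(s,\lambda)=\bar\xi^{-1/2}\,K(s\bar\xi),
\label{K}
\end{equation}
where $K$ depends only on $F$.

Compare the rightmost poles in (\ref{pole}) and (\ref{K}). Their positions give
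$\bar\xi\propto1/E$. Their coefficients give $\mathcal WE'=a_1E^{5/2}$ and
$\mathcal W'=a_2E^{3/2}$, with constants $a_1>0$ and $a_2$. Thus
$\mathcal W'/\mathcal W=(a_2/a_1)E'/E$, so that $\mathcal W$, and therefore $E'$,
is proportional to a power of $E$. With $E(0+)=0$ this implies
$E\propto\lambda^\mu$ for some $\mu>0$, and $\bar\xi\propto\lambda^{-\mu}$.

Integrating (\ref{K}) from $\lambda=0$, where $\cE_U$ vanishes, now yields
\[
\cE_U(s,\lambda)=\lambda^{1+\mu/2}\,\cE_U(s\lambda^{-\mu},1).
\]
On the other hand, rescaling $y$ in (\ref{laplace}) gives
\[
\cE_U(s,\lambda)=\lambda^{1+\mu/2}\,\cE_{\tilde U}(s\lambda^{-\mu},1),\qquad
\tilde U(y)=\lambda^{-\mu}U(\lambda^{1-\mu/2}y).
\]
So $U$ and $\tilde U$ have the same Weyl function. The Borg--Marchenko theorem
\cite{GS} states that real, locally integrable half-line potentials with the
same Weyl function agree almost everywhere. Since $U$ is continuous and
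$U(1)=1$, we obtain $U(\lambda^{1-\mu/2})=\lambda^\mu$ for all $\lambda>0$. This
rules out $\mu=2$ and gives $U=|y|^p$, with $p=2\mu/(2-\mu)$.

By (\ref{coll}), $F$ is a rescaling of $\sqrt{\pi/2}\,M$. By (\ref{small}), $F$
determines $p$. All limit points of $U_h$ are therefore the same power, which is
regular variation. \eop

For example, take $V(y)=y^p\exp(\gamma\sin\ln y)$ with $0<\gamma<p$. Near zero
the bond density lies between two multiples of $|J|^{p-1}$, so $\theta=-1/p$,
and the zero-field collapse (\ref{zero}) holds. In a field, however, no
correlation length gives a collapse, even as $L\to\infty$.

Finally, Theorem 2 says what should replace $L/\xi$. The weakest bond exceeds
$y$ with probability $e^{-(L-1)V(y)}$. Up to the factor $L/(L-1)$, the potential
(\ref{U}) is thus minus the logarithm of the tail of the domain-wall energy
distribution, measured in units of $h\sqrt L$. Equation (\ref{functional})
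predicts the magnetization from this distribution with no fitted parameter and
with error $O(1/L)$. That order is optimal, since
$L^{1/2}m_L(0)=\sqrt{2/\pi}\,[1-(-1)^L/4L+O(L^{-2})]$. For the Weibull law
$V=c|y|^p$ with $p\ge2$, we have $U=x^{1+p/2}|y|^p$ exactly, and even the naive
collapse is accurate to $O(1/L)$.

In summary, the true correlation length repairs FSS for the zero-field
susceptibility of the chain, because a single decay rate controls that quantity.
The magnetization depends on the whole distribution of domain-wall energies. Its
leading correction, of order $L^{2\theta}$ for the bonds used by CBM, belongs to
FSS itself and survives every choice of $\xi$. Our error estimates in a field
require $p\ge2$, while the exact solution and the scaling limit do not. All the
results are for $d=1$. We prove nothing about $d=2$, but the chain shows that a
good collapse in $L/\xi$ does not by itself exclude slowly decaying corrections.

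\end{document}
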